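\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\Loc}{\mathrm{C}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\avind}{\overline{\ind}}

\begin{document}

\title[Hingston's theorem on non-compact manifolds]{A short proof of Hingston's theorem\\ on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Asselle and Mazzucchelli, due to Hingston in the compact case: a complete Riemannian manifold of dimension $n\geq2$ without close conjugate points at infinity has infinitely many closed geodesics as soon as one of them has non-trivial local homology in degree average index plus $n-1$. A single finite-dimensional linking argument covers both positive and zero average index, and no separate assumption on the indices of the iterates is needed.
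\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A single closed geodesic, if it is degenerate in the right way, produces infinitely many others. Hingston \cite{Hin93} proved a theorem of this kind for closed Riemannian manifolds, and used it to estimate the growth of the number of closed geodesics on the 2-sphere. Her theorem has since been interpreted in terms of loop products \cite{GH09,CHO}, and it has counterparts for Hamiltonian diffeomorphisms and Reeb flows, where the special orbit is called a symplectically degenerate maximum; see \cite{Maz13,GHHM} and references therein.

For spheres and for simply connected closed manifolds, recent preprints \cite{Ope26,Pre26} announce infinitely many closed geodesics with no assumption on the metric. A complete non-compact manifold, on the other hand, may have none, and minimax sequences may escape through its ends. Benci and Giannoni \cite{BG92} dealt with this by penalizing the loops whose base point is far away, and by recognizing the resulting spurious critical points from their low Morse index. Asselle and Mazzucchelli \cite{AM17} showed that the method applies to manifolds \emph{without close conjugate points at infinity}: for each $L>0$, there is a compact set in whose complement no geodesic segment of length at most $L$ has conjugate endpoints. They then extended Hingston's theorem to these manifolds \cite[Theorem~1.1]{AM18}. The purpose of this paper is to give a simpler proof of that extension, in the following form. The notation is recalled in Section~\ref{s:setting}.

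\begin{thm}\label{t:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$ without close conjugate points at infinity. Suppose that it has a closed geodesic $\gamma$, of length $\ell$, such that $\Loc_d(E,\gamma)\neq0$ for $d=\avind(\gamma)+n-1$. Then:
\begin{itemize}
\item[(a)] if $S^1\cdot\gamma$ is an isolated critical circle of $E$, for each $\epsilon>0$ and each sufficiently large integer $m$ there is a (possibly iterated) closed geodesic with length in $(m\ell,m\ell+\epsilon)$;
\item[(b)] in any case, $(M,g)$ has infinitely many geometrically distinct closed geodesics.
\end{itemize}
\end{thm}

The theorem of \cite{AM18} is point~(b), under the further assumptions that $\gamma$ is non-iterated and that $\ind(\gamma^m)+\nul(\gamma^m)=m\,\avind(\gamma)+n-1$ for $m=1$ and for infinitely many primes $m$. We will not need them.

The local part of our proof is Hingston's construction \cite{Hin93}, which is also the starting point of \cite[Sections~4--5]{AM18}. One concatenates loops close to $\gamma$ to form a disc through $\gamma^m$, and then lowers this disc by displacing one half of each loop. The comparison of free and based indices and the length intervals in~(a) also come from her work. We prove all of this below. The simplification is due to two changes in the rest of the argument.

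First, we use the disc as one half of a link, in the sense familiar from critical point theory \cite{BR79}. The other half is built from the positive eigenspaces of the Hessian along $S^1\cdot\gamma^m$, and the linking number modulo~2 is read off from one transverse intersection. Thus the local homology of the iterates never appears. This removes the need for Bott's formulas, for the analysis of the $\Z_m$-action on local homology, and for the comparison between a critical point and its circle \cite[Section~3 and Appendix~A]{AM18}.

Second, we confine the base point of the loops to a compact domain, instead of penalizing it. As in Benci and Giannoni's method there are spurious critical points, but their base points now lie on a hypersurface, and their index is at most $n-1$ rather than $n$. This is precisely the degree that is missing in \cite{AM18} when $\avind(\gamma)=0$, a case that is treated there by a second proof based on Bangert and Klingenberg's homotopies \cite{BK83}. Here there is no distinction of cases.

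Apart from the standard properties of broken geodesics, we only quote two classical facts on smooth functions in finite dimension: Gromoll and Meyer's description of isolated critical points, and the Morse theory of manifolds with boundary.

\subsection{Organization of the paper}
Section~\ref{s:setting} fixes the notation and proves the only index inequality that we need. Section~\ref{s:local} contains the local construction, and Section~\ref{s:global} the proof of Theorem~\ref{t:main}. The two facts from Morse theory are stated in the appendix.

\section{The variational setting}\label{s:setting}

\subsection{The energy and its indices}
We may assume that $M$ is connected. Its closed geodesics are the non-constant critical points of
\[
E:\Lambda M=W^{1,2}(\R/\Z,M)\to[0,\infty),\qquad E(\zeta)=\int_0^1|\dot\zeta(t)|^2\,\diff t,
\]
and their energy is the square of their length. The group $S^1=\R/\Z$ acts continuously on $\Lambda M$ by $t\cdot\zeta=\zeta(t+\cdot)$, preserving $E$. We write $\zeta^m(t)=\zeta(mt)$.

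At a closed geodesic $\zeta$, the Hessian $\diff^2E(\zeta)$ has finite index $\ind(\zeta)$. Its kernel consists of the periodic Jacobi fields, so it contains $\dot\zeta$ and has dimension at most $2n$. This dimension is denoted by $\nul(\zeta)+1$. We call a subspace of $\Tan_\zeta\Lambda M$ \emph{non-positive} if the Hessian is negative semi-definite on it. The largest dimension of such a subspace is $\ind(\zeta)+\nul(\zeta)+1$. The average index \cite{Bot56} is
\[
\avind(\zeta)=\lim_{m\to\infty}\ind(\zeta^m)/m,
\]
so that $\avind(\zeta^m)=m\,\avind(\zeta)$. The local homology of a function $f$ at a point $x$ is\footnote{Thus $\Loc_*(E,\gamma)$ is the local homology of the point $\gamma$, as in Sections~3--6 of \cite{AM18}. In Section~2.1 of that paper the same symbol is used once for the local homology of the circle $S^1\cdot\gamma$.}
\[
\Loc_*(f,x)=\Hom_*\big(\{f<f(x)\}\cup\{x\},\{f<f(x)\};\Q\big).
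\]

\begin{lem}\label{l:index}
Let $\zeta$ be a closed geodesic and $W\subset\Tan_\zeta\Lambda M$ a non-positive subspace. Then $W_0=\{\xi\in W\mid\xi(0)=0\}$ has dimension at most $\avind(\zeta)$. In particular,
\begin{equation}\label{e:index}
\ind(\zeta)+\nul(\zeta)\leq\avind(\zeta)+n-1.
\end{equation}
\end{lem}

\begin{proof}
Any $\xi_1,\dots,\xi_m\in W_0$ can be concatenated to a vector field $\xi$ along $\zeta^m$, and
\[
\diff^2E(\zeta^m)[\xi,\xi]=m\sum_{i=1}^m\diff^2E(\zeta)[\xi_i,\xi_i]\leq0.
\]
Hence $m\dim W_0\leq\ind(\zeta^m)+2n$. We divide by $m$ and let $m\to\infty$. Inequality~\eqref{e:index} follows from $\dim W\leq\dim W_0+n$, with $W$ of maximal dimension.
\end{proof}

\subsection{Broken geodesics}
For $k\geq2$, consider the open set of those $(x_i)_{i\in\Z/k\Z}\in M^k$ such that no $x_{i+1}$ is in the cut locus of $x_i$. We identify such a list of vertices with the loop $\zeta$ that satisfies $\zeta(i/k)=x_i$ and is a minimizing geodesic between consecutive vertices. These loops form a submanifold $\Lambda_kM\subset\Lambda M$, on which
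\[
E(\zeta)=k\sum_{i}\dist(x_i,x_{i+1})^2.
\]
If $k$ divides $N$, then $\Lambda_kM$ is a submanifold of $\Lambda_NM$. We recall three standard properties, see \cite[\S\S12--16]{Mil63} and \cite{Kli78}.
\begin{itemize}
\item[(B1)] The gradient of $E$ with respect to the vertex $x_i$ is $2\big(\dot\zeta(t^-)-\dot\zeta(t^+)\big)$, where $t=i/k$.
\item[(B2)] At a closed geodesic $\zeta\in\Lambda_kM$, the Hessians of $E$ and of $E|_{\Lambda_kM}$ have the same index and the same kernel.
\item[(B3)] On a neighborhood in $\Lambda M$ of a closed geodesic $\gamma\in\Lambda_kM$, let $r_s$ be the map that replaces the restriction of a loop to each interval $[\frac ik,\frac{i+s}k]$ by the minimizing geodesic with the same endpoints. Then $r_s$, $s\in[0,1]$, is a homotopy from the inclusion to a map with values in $\Lambda_kM$. It fixes $\gamma$, does not move base points, and satisfies $E\circ r_s\leq E$.
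\end{itemize}

\section{The local construction}\label{s:local}

In this section $\gamma$ is as in Theorem~\ref{t:main}, and its critical circle is isolated. We set
\[
a:=\avind(\gamma)=d-(n-1),
\]
which is a non-negative integer. We fix $k$ such that $S^1\cdot\gamma\subset\Lambda_kM$, and a small hypersurface $\Sigma\subset M$ through $\gamma(0)$ transverse to $\dot\gamma(0)$.

\subsection{A descending disc}
The assumption on the local homology is used only in the next lemma.

\begin{lem}\label{l:disc}
There is a smooth embedding $\phi:\R^{n-1}\times\R^a\to\Lambda_kM$ such that $\phi(0,0)=\gamma$, $E\circ\phi<\ell^2$ outside the origin, and the base point $\phi(q,p)(0)$ lies in $\Sigma$ and does not depend on $p$.
\end{lem}

\begin{proof}
Consider the hypersurface $S=\{\zeta\in\Lambda_kM\mid\zeta(0)\in\Sigma\}$.

We first show that $\gamma$ is an isolated critical point of $E|_S$. By (B1), a critical point $\zeta$ of $E|_S$ is a geodesic on $[0,1]$, and the vectors $\dot\zeta(0^\pm)$ have the same orthogonal projection to $\Tan\Sigma$. They also have the same norm and, if $\zeta$ is close to $\gamma$, they point to the same side of $\Sigma$. Thus they are equal, and $\zeta$ is a closed geodesic. Since $S^1\cdot\gamma$ is isolated, $\zeta=t\cdot\gamma$ for some small $t$, and $\gamma(t)\in\Sigma$ gives $t=0$.

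Next we show that $\Loc_d(E|_S,\gamma)\neq0$. A loop $\zeta\in\Lambda_kM$ close to $\gamma$ is piecewise $C^1$-close to it. Hence it crosses $\Sigma$ at a unique time $\tau(\zeta)$ near $0$, the function $\tau$ is continuous, and $\tau(\gamma)=0$. Perform in succession the homotopies $r_s$, $\zeta\mapsto(s\tau(\zeta))\cdot\zeta$, and $r_s$ again. They fix $\gamma$, never raise the energy above its initial value, and carry a small neighborhood $\mathcal V\subset\Lambda M$ of $\gamma$ into $S$. Therefore the excision isomorphism $\Loc_d(E|_{\mathcal V},\gamma)\to\Loc_d(E,\gamma)$ factors through $\Loc_d(E|_S,\gamma)$, which must be non-trivial.

By Lemma~\ref{l:index}, every non-positive subspace $W\subset\Tan_\gamma S$ satisfies
\begin{equation}\label{e:count}
\dim W\leq a+\dim\{\xi(0)\mid\xi\in W\}\leq a+\dim\Sigma=d.
\end{equation}
So the index plus nullity of $E|_S$ at $\gamma$ is at most $d$, and Proposition~\ref{p:GM} provides a $d$-dimensional submanifold $B\subset S$ through $\gamma$ with $E<\ell^2$ on $B\setminus\{\gamma\}$. For $W=\Tan_\gamma B$ the inequalities~\eqref{e:count} are equalities. This means that the map $B\to\Sigma$, $\zeta\mapsto\zeta(0)$, is a submersion at $\gamma$. We take for $\phi$ a parametrization of a neighborhood of $\gamma$ in $B$ in which this submersion is the projection onto the first factor.
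\end{proof}

\subsection{Hingston's deformation}
Let $D^i$ be the closed unit ball of $\R^i$. For $m\geq2$ we set
\[
U_m:=D^{n-1}\times(D^a)^m,\qquad d_m:=\dim U_m=ma+n-1.
\]

\begin{lem}\label{l:deformation}
For each $\epsilon>0$ there are $\delta>0$ and, for all sufficiently large $m$, a smooth map $\Phi:U_m\times[0,\delta]\to\Lambda_{mk}M$ such that:
\begin{itemize}
\item[(i)] $E\circ\Phi<(m\ell+\epsilon)^2$;
\item[(ii)] $\Phi(0,0)=\gamma^m$, and $E\circ\Phi<m^2\ell^2$ at all other points of $\partial(U_m\times[0,\delta])$;
\item[(iii)] the differential of $\Phi(\cdot,0)$ at the origin is injective, and its image does not contain the velocity field $\dot\gamma^m$ of $\gamma^m$.
\end{itemize}
\end{lem}

\begin{proof}
Since $n\geq2$, we can fix a unit vector $e\in\R^{n-1}$. Given $z=(q,p_1,\dots,p_m)\in U_m$ and $s\in[0,1]$, we set
\[
q_i:=q\quad\text{if }i\leq m/2,\qquad\qquad q_i:=q+se\quad\text{if }i>m/2.
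\]
We define $\Phi(z,s)\in M^{mk}$ by listing, in this order, the vertices of the loops $\phi(q_1,p_1),\dots,\phi(q_m,p_m)$.

For $s=0$ these loops have a common base point, and $\Phi(z,0)$ is their concatenation. Since $\phi$ is an immersion, so is $\Phi(\cdot,0)$. All its loops are based on $\Sigma$, which is transverse to $\dot\gamma(0)$. This proves (iii).

For $s>0$, the edges of $\Phi(z,s)$ are those of the loops $\phi(q_i,p_i)$, with only two exceptions: for $i=\lfloor m/2\rfloor$ and $i=m$, the last edge of the $i$-th loop now ends at the base point of the following loop. All the pairs $(q_i,p_i)$ lie in the compact set $A=2D^{n-1}\times D^a$, so these two endpoints are displaced by at most a constant times $s$. Consequently, there are $\delta_0\in(0,1]$ and $C>0$, both independent of $m$, such that for $s\leq\delta_0$ we have $\Phi(z,s)\in\Lambda_{mk}M$ and
\begin{equation}\label{e:energy}
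\frac{E(\Phi(z,s))-m^2\ell^2}{m}\leq Cs-\sum_{i=1}^m u(q_i,p_i),
\qquad\text{where }u:=\ell^2-E\circ\phi\geq0.
\end{equation}
The function $u$ vanishes only at the origin. Hence, for $t\in(0,1]$,
\[
\eta(t):=\min\big\{u(q,p)\ \big|\ (q,p)\in A,\ \max\{|q|,|p|\}\geq t\big\}>0.
\]
We fix $\delta\in(0,\delta_0]$ such that $C\delta<\min\{2\ell\epsilon,\eta(1)\}$. Then \eqref{e:energy} gives (i). For (ii), we check that the right-hand side of \eqref{e:energy} is negative on each part of the boundary.
\begin{itemize}
\item If $s=0$ and $z\neq0$, some term of the sum is positive.
\item If $z\in\partial U_m$, then $|q_1|=1$ or some $|p_i|=1$, so one term is at least $\eta(1)>C\delta$.
\item If $s=\delta$, then $q$ or $q+\delta e$ has norm at least $\delta/2$. The sum is thus at least $\lfloor m/2\rfloor\,\eta(\delta/2)$, which exceeds $C\delta$ for all large $m$.\qedhere
\end{itemize}
\end{proof}

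\section{The global argument}\label{s:global}

\subsection{Loops based in a compact domain}\label{ss:domain}
Fix $b>0$. Let $K_0\subset M$ be a compact set in whose complement no geodesic segment of length at most $\sqrt b$ has conjugate endpoints. Let $K$ be any compact domain with smooth boundary whose interior contains the closed $\sqrt b$-neighborhood of $K_0$. Since $M$ is complete, every sufficiently high regular sublevel set of a proper smooth function $M\to[0,\infty)$ will do; if $M$ is closed, this gives $K=M$. Finally, let $N$ be any integer so large that $\sqrt{b/N}$ is smaller than the injectivity radius at all points of the closed $\sqrt b$-neighborhood of $K$. We set
\[
X:=\{\zeta\in\Lambda_NM\mid\zeta(0)\in K,\ E(\zeta)<b\},\qquad X^\beta:=X\cap\{E\leq\beta\}.
\]
Then $X$ is a manifold with boundary $\partial X=\{\zeta\in X\mid\zeta(0)\in\partial K\}$.

\begin{lem}\label{l:domain}
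Let $0<\alpha<\beta<b$, where $\alpha$ and $\beta$ are regular values of $E|_{\partial X}$. If no closed geodesic has energy in $[\alpha,\beta]$, then $\Hom_i(X^\beta,X^\alpha;\Z_2)=0$ for all $i\geq n$.
\end{lem}

\begin{proof}
We verify the assumptions of Proposition~\ref{p:boundary}. The conditions $x_0\in K$ and $N\sum_i\dist(x_i,x_{i+1})^2\leq\beta$ define a compact subset of $M^N$. They imply $\dist(x_0,x_i)<\sqrt b$ and $\dist(x_i,x_{i+1})<\sqrt{b/N}$, so this subset lies in $\Lambda_NM$ and equals $X^\beta$. By (B1) and our assumption, the differential of $E|_X$ does not vanish at any point with energy in $[\alpha,\beta]$.

Let $\zeta$ be a critical point of $E|_{\partial X}$ with energy in $[\alpha,\beta]$. By (B1), $\zeta|_{[0,1]}$ is a geodesic. It starts on $\partial K$ and is shorter than $\sqrt b$. Hence it avoids $K_0$, and contains no point conjugate to $\zeta(0)$. By the Morse index theorem, the Hessian is positive definite on $\{\xi\in\Tan_\zeta\partial X\mid\xi(0)=0\}$. This subspace has codimension $\dim\partial K=n-1$ in $\Tan_\zeta\partial X$. Thus the index plus nullity of $E|_{\partial X}$ at $\zeta$ is at most $n-1$.
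\end{proof}

\subsection{A linking argument}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Fix $\epsilon>0$, and let $m$ and $\Phi$ be as in Lemma~\ref{l:deformation}. We form the manifold $X$ of Section~\ref{ss:domain} with $b=(m\ell+\epsilon)^2$. We take $K$ large and $N$ divisible by $mk$, so that the interior of $X$ contains the image of $\Phi$ and the embedded circle of critical points $\Gamma=S^1\cdot\gamma^m$.

Equip $X$ with a Riemannian metric. By (B2) and the $S^1$-invariance of $E$, the Hessian of $E|_X$ has constant index and nullity along $\Gamma$. Therefore the sums of its positive eigenspaces form a smooth vector bundle $V\to\Gamma$, and $V\cap\Tan\Gamma=0$. The exponential map sends a small closed disc bundle of $V$ onto a compact submanifold with boundary $P\subset X\setminus\partial X$, which contains $\Gamma$ in its interior. By Taylor's formula and by \eqref{e:index},
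\begin{equation}\label{e:P}
E>m^2\ell^2\ \text{ on }P\setminus\Gamma,\qquad
\operatorname{codim}P=\ind(\gamma^m)+\nul(\gamma^m)\leq d_m.
\end{equation}

Let $\sigma$ be the restriction of $\Phi$ to the $d_m$-sphere $\partial(U_m\times[0,\delta])$. Since $E\geq m^2\ell^2$ on $P$, Lemma~\ref{l:deformation}(ii) shows that $\sigma^{-1}(P)$ consists of the single point $(0,0)$, which is interior to the face $U_m\times\{0\}$. Let $W$ be the image of $\diff\sigma(0,0)$. This subspace is non-positive, because $E\circ\sigma$ has a maximum at $(0,0)$. On $\Tan_{\gamma^m}P=V_{\gamma^m}\oplus\R\dot\gamma^m$, instead, the Hessian is positive outside the line $\R\dot\gamma^m$. By Lemma~\ref{l:deformation}(iii) we obtain $W\cap\Tan_{\gamma^m}P=0$ and $\dim W=d_m$. In view of \eqref{e:P}, the codimension of $P$ is exactly $d_m$, and \emph{$\sigma$ meets $P$ exactly once, transversely}.

Now $P\setminus\partial P$ is a submanifold without boundary of $X\setminus\partial P$, closed as a subset and disjoint from $\partial X$. Its modulo~2 intersection number with a $d_m$-cycle depends only on the homology class of the cycle. Hence
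\begin{equation}\label{e:link}
[\sigma]\neq0\quad\text{in }\Hom_{d_m}(X\setminus\partial P;\Z_2).
\end{equation}
By \eqref{e:P}, Lemma~\ref{l:deformation}(i) and Sard's theorem, there are regular values $\alpha<\beta$ of $E|_{\partial X}$ in the interval $(m^2\ell^2,b)$ such that $E>\alpha$ on $\partial P$ and $E\circ\Phi\leq\beta$. The cycle $\sigma$ lies in $X^\alpha\subset X\setminus\partial P$, and by \eqref{e:link} it does not bound in $X^\alpha$. It does bound in $X^\beta$, where it is filled by $\Phi$. The long exact sequence of the pair gives
\[
\Hom_{d_m+1}(X^\beta,X^\alpha;\Z_2)\neq0.
\]
Since $d_m+1=ma+n\geq n$, Lemma~\ref{l:domain} yields a closed geodesic with energy in $[\alpha,\beta]$, and thus with length in $(m\ell,m\ell+\epsilon)$.
\end{proof}

\subsection{From lengths to multiplicity}
The last step is a pigeonhole argument of a known kind, compare \cite{Hin93} and \cite[Section~3]{GGM}.

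\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Suppose that there are only finitely many geometrically distinct non-iterated closed geodesics, with lengths $\ell_1,\dots,\ell_R$. Below any energy level there are then finitely many circles of closed geodesics. So $S^1\cdot\gamma$ is isolated, and (a) applies. We set $\lambda_i:=\ell_i/R!$, and choose $\epsilon\in(0,\min_i\lambda_i)$ so small that, for each $i$, either $\ell\in\lambda_i\Z$ or $\dist(\ell,\lambda_i\Z)>\epsilon$.

Among $R+1$ consecutive large integers there are two, say $m<m'$, for which (a) provides iterates of the same closed geodesic. That is, for some $i$ and some integers $\mu,\mu'$,
\[
0<\mu\ell_i-m\ell<\epsilon,\qquad 0<\mu'\ell_i-m'\ell<\epsilon.
\]
By subtracting we get
\[
\Big|\frac{\mu'-\mu}{m'-m}\,\ell_i-\ell\Big|<\epsilon.
\]
Since $m'-m$ divides $R!$, this forces $\ell\in\lambda_i\Z$. But then $\mu\ell_i-m\ell$ is a multiple of $\lambda_i$ contained in $(0,\epsilon)$, which is impossible.
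\end{proof}

\begin{rem}
It matters here that (a) holds for consecutive values of $m$, and not merely for infinitely many. If $\ell/\ell_i$ is irrational, then for every $\epsilon$ the multiples of $\ell_i$ enter infinitely many of the intervals $(m\ell,m\ell+\epsilon)$. The comparison of integer parts that ends Section~5 in the preprint version of \cite{AM18}, where $m$ ranges over an arbitrary infinite set of primes, does not seem to account for this possibility.
\end{rem}

\appendix

\section{Two facts from Morse theory}

In this appendix all manifolds are finite-dimensional, and the nullity of a critical point is the dimension of the kernel of its Hessian.

\subsection{Local homology in maximal degree}
The first fact is a standard consequence of Gromoll and Meyer's results \cite{GM69}; see \cite[pages~50--51]{Cha93} and the proof of \cite[Proposition~2.6]{Maz13}.

\begin{prop}\label{p:GM}
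Let $x$ be an isolated critical point of a smooth function $f$, with index $\lambda$ and nullity $\nu$. If $\Loc_d(f,x)\neq0$ for some $d\geq\lambda+\nu$, then $x$ lies on a $d$-dimensional submanifold without boundary $B$ such that $f<f(x)$ on $B\setminus\{x\}$.
\end{prop}

\begin{proof}
By the generalized Morse lemma, in suitable smooth coordinates centered at $x$ we have $f=f_0(y_0)-|y_-|^2+|y_+|^2$, where $y_0\in\R^\nu$ and $y_-\in\R^\lambda$. By the shifting theorem, $\Loc_d(f,x)\cong\Loc_{d-\lambda}(f_0,0)$. The local homology of an isolated critical point in $\R^\nu$ vanishes in degrees larger than $\nu$, and it vanishes in degree $\nu$ unless the point is a local maximum. Hence $d=\lambda+\nu$, and $f_0$ has a local maximum at the origin. This maximum is strict, being an isolated critical point. We take for $B$ a small neighborhood of $x$ in $\{y_+=0\}$.
\end{proof}

\subsection{Manifolds with boundary}
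The second fact belongs to the classical Morse theory of manifolds with boundary; see \cite{Bra74}, and \cite[Sections~1 and~2.1]{Lau11} for a modern account.

\begin{prop}\label{p:boundary}
Let $f$ be a smooth function on a manifold $X$ with possibly empty boundary, and let $\alpha<\beta$ be regular values of $f|_{\partial X}$ such that $\{f\leq\beta\}$ is compact. Assume that $\diff f$ does not vanish at any point of $f^{-1}[\alpha,\beta]$, and that every critical point of $f|_{\partial X}$ in this set has index plus nullity at most $j$. Then
\[
\Hom_i(\{f\leq\beta\},\{f\leq\alpha\};\Z_2)=0,\qquad\forall i>j.
\]
\end{prop}

\begin{proof}
After a $C^2$-small perturbation of $f$, supported in a fixed compact subset of $f^{-1}(\alpha,\beta)$, the critical points of $f|_{\partial X}$ in $f^{-1}[\alpha,\beta]$ are non-degenerate and have distinct values. The perturbation does not change the two sublevel sets. It also preserves the assumptions, since index plus nullity is upper semi-continuous.

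We now apply the classical theorem, which reads as follows. As $t$ goes from $\alpha$ to $\beta$, the homotopy type of $\{f\leq t\}$ changes only when $t$ crosses the value of a critical point of $f|_{\partial X}$ at which $f$ increases in the inward direction. The change consists in attaching one cell, whose dimension is the index of $f|_{\partial X}$ at that point. All these cells have dimension at most $j$, and the statement follows.
\end{proof}

\end{document}
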